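\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\prob}{Prob}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Relations and cohomology of $p$-groups of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite $p$-group, or a pro-$p$ group, has rank at most $r$ if all its closed subgroups can be generated by $r$ elements. We show that such a group has a pro-$p$ presentation with at most $(1/2+o(1))r^2$ relations and that, for every fixed $i$, its $i$-th mod $p$ cohomology group has dimension at most $(1+o(1))r^i/i!$. These estimates are uniform in $p$ and asymptotically sharp. They remove the logarithmic factors from the bounds of Lubotzky--Mann and of Symonds.
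\end{abstract}
\maketitle

\section{Introduction}

Two lines of research have related the cohomology of a $p$-group to the number of generators of its subgroups. One concerns presentations, the other cohomology in arbitrary degree. For a finite $p$-group or a pro-$p$ group $G$, let $d(G)$ be the smallest size of a (topological) generating set, and put $h^i(G)=\dim H^i(G,\F_p)$. The rank of $G$ is the supremum of $d(H)$ over the closed subgroups $H$ of $G$. When $G$ is finitely generated we have $h^1(G)=d(G)$, and $h^2(G)$ is the smallest number of relations in a pro-$p$ presentation of $G$ (see \cite[I.4]{serre}).

The first line comes from the work of Lubotzky and Mann \cite{LM} on powerful $p$-groups, published in 1987. They proved that a $p$-group of rank $r$ has a powerful characteristic subgroup of index $p^{O(r\log r)}$. This gives the bound $O(r^2\log r)$ for the rank of the Schur multiplier and for the number of pro-$p$ relations; see also \cite[Chapter 4]{DDMS}.

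The second line is more recent. Guralnick and Tiep \cite{GT} asked whether the cohomology of a finite group, in a given degree and with irreducible coefficients, is bounded in terms of the rank of a Sylow subgroup. Symonds \cite[Theorem 1.2]{Sy} answered the question for $p$-groups, by proving that if $G$ has rank at most $r$ then
\begin{equation}\label{old}
h^i(G)\leq \binom{r(\lceil\log r\rceil+3+\varepsilon)+i-1}{i}.
\end{equation}
Here $\varepsilon=0$ if $p$ is odd and $\varepsilon=1$ if $p=2$, and logarithms with no indicated base are to the base $2$. For fixed $i$, the right-hand side is asymptotic to $(r\log r)^i/i!$.

On the other hand, an elementary abelian group of rank $r$ has $h^i=\binom{r+i-1}{i}$, which is asymptotic to $r^i/i!$. This leaves the problem of deciding whether the logarithms are needed, and in particular whether the number of relations is bounded by a quadratic function of the rank. (We remember the latter question as being due to Mann, but we have not been able to locate a precise reference. For a survey of his problems on $p$-groups see \cite{MannQ}.) As far as we know, the orders of magnitude above have not been improved.

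In this paper we solve the problem, and we also find the best leading constant. We will prove that, for every prime $p$ and every finite $p$-group or pro-$p$ group $G$ of rank at most $r$, where $r\geq 2$,
\begin{equation}\label{new}
h^i(G)\leq \binom{r+i-1}{i}+c_i\,(r\log r)^{i-1/4},
\end{equation}
with $c_i$ depending only on $i$. Thus in each degree the elementary abelian groups are asymptotically extremal, and $(1/2+o(1))r^2$ relations are always enough.

Let us say where the saving comes from. In the earlier arguments the powerful subgroup behaves like an abelian group, while the quotient by it is treated as an arbitrary group of order $p^{O(r\log r)}$. We make no attempt to find a powerful subgroup of smaller index. We show instead that every finite $p$-group is built from one abelian section and two pieces which contribute little to the cohomology. Precisely, if $|G|=p^n$, then there are subgroups $H\leq B\leq G$ with
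\[
|G:B|\leq p^{n^{3/4}},\qquad B'\leq H,\qquad d(H)\leq 63\,n^{3/4}.
\]
The subgroup $H$ may be large, but it has few generators, and this is what matters in a fixed degree. Covering commutators by a subgroup with few generators is an idea that Sims \cite{sims} used, for the first two factors of the lower $p$-central series, in his enumeration of $p$-groups. Here we need to cover a whole derived subgroup.

The paper is organised as follows. Section \ref{prelim} collects the cohomological estimates that we need. In Section \ref{random} we show that a few random elements of a $p$-group have no common nonzero fixed vector in any irreducible representation of large degree. In other words, they generate a subgroup $L$ whose permutation character has only small constituents.

In Section \ref{small} we deduce from this property that $L$ contains the derived subgroup of a subgroup of small index. This is a relative version of a theorem of Isaacs and Passman \cite{IP}. The two results are combined in Section \ref{cover}, where we obtain the subgroups $H$ and $B$ above.

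Section \ref{estim} contains the proof of (\ref{new}). In Section \ref{rel} we apply it to arbitrary finite groups, bounding their cohomology, their Schur multipliers and their profinite presentations. We also obtain the bound $(1/2+o(1))r^2$ for ordinary presentations of $p$-groups whose exponent is not too large. The example in Section \ref{example} shows that the error term in (\ref{new}) cannot be omitted.

We should point out two limits of these results. Our estimate concerns a fixed degree, and when $i$ is large compared with $r$ the bound (\ref{old}) is the better one. Moreover, for $p$-groups of arbitrary exponent we bound pro-$p$ presentations only.

\section{Preliminaries}\label{prelim}

Cohomology has coefficients in $\F_p$ unless others are shown. For a finite $p$-group $G$ we set $P_G(t)=\sum_{i\geq 0}h^i(G)t^i$, and we write $\preceq$ for coefficientwise inequality of power series. The coefficient of $t^i$ in $(1-t)^{-m}$ is $\binom{m+i-1}{i}$. This is the number of monomials of degree $i$ in $m$ variables, so it is at most $m^i$. Our first lemma is standard (compare \cite[Section 2]{Sy}).

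\begin{lemma}\label{basic}
Let $G$ be a finite $p$-group.
\begin{itemize}
\item[(i)] If $k$ is a field of characteristic $p$ and $M$ is a finite dimensional $kG$-module, then $\dim H^i(G,M)\leq h^i(G)\dim M$.
\item[(ii)] If $N$ is normal in $G$, then $P_G\preceq P_N\,P_{G/N}$.
\item[(iii)] If $B\leq G$ and $|G:B|\leq p^a$, with $a$ an integer, then $P_G\preceq (1-t)^{-a}P_B$. In particular, if $|G|\leq p^n$ then $h^i(G)\leq n^i$.
\item[(iv)] If $G$ is abelian, then $P_G=(1-t)^{-d(G)}$.
\end{itemize}
\end{lemma}

\begin{proof}
All composition factors of $M$ are trivial, so (i) follows from the long exact sequence. For (ii), apply (i) to the terms $H^a(G/N,H^b(N))$ of the Lyndon--Hochschild--Serre spectral sequence. A nontrivial cyclic $p$-group has series $(1-t)^{-1}$. Hence (iv) follows from the K\"unneth formula, and (iii) follows by applying (ii) along a subnormal chain from $B$ to $G$ with factors of order $p$.
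\end{proof}

When $G$ has few generators, one of the factors $n$ in (iii) can be saved. In degree $2$ this is well known; see for instance \cite{MannE}.

\begin{lemma}\label{few}
Let $G$ be a $p$-group with $|G|\leq p^n$ and $d(G)\leq d$. Then $h^i(G)\leq (d+1)(n+1)^{i-1}$ for every $i\geq 1$.
\end{lemma}

\begin{proof}
Let $S_i$ be the maximum of $h^0(Q)+\dots+h^i(Q)$ over the quotients $Q$ of $G$. Then $S_1\leq d+1$. Let $i\geq 2$, let $Q$ be a nontrivial quotient of $G$, and let $Z$ be a normal subgroup of $Q$ of order $p$. By Lemma \ref{basic}(ii),
\[
h^i(Q)\leq \sum_{j=0}^{i}h^j(Q/Z)\leq h^i(Q/Z)+S_{i-1}.
\]
After at most $n$ such steps we reach the trivial group, so $h^i(Q)\leq nS_{i-1}$. Therefore $S_i\leq (n+1)S_{i-1}$, and the statement follows.
\end{proof}

From the theory of powerful groups we need the following result of Symonds. It rests on work of Lubotzky and Mann \cite{LM}, of Weigel \cite{weigel} and of Minh and Symonds \cite{MS}.

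\begin{prop}\cite[Theorems 3.4 and 4.1]{Sy}\label{symonds}
Let $G$ be a finite $p$-group of rank at most $r$, where $r\geq 1$. Then $G$ has a powerful characteristic subgroup $N$ of index at most $p^{r(\lceil\log r\rceil+3)}$ such that the algebra $H^*(N)$ is generated by $H^1(N)$ together with at most $r$ elements of degree $2$.
\end{prop}

We will use it in this form.

\begin{cor}\label{restr}
Let $G$ be a finite $p$-group of rank at most $r$, where $r\geq 1$. Then $G$ has a characteristic subgroup $K$ of index at most $p^{r(\lceil\log r\rceil+4)}$ such that, for every $b\geq 1$, the image of the restriction map $H^b(G)\to H^b(K)$ has dimension at most $r^{b-1}$.
\end{cor}

\begin{proof}
Take $N$ as in Proposition \ref{symonds} and set $K=\frat(N)$, so that $|N:K|\leq p^r$. Every element of $H^1(N)$ restricts to zero on $K$. Hence the image of $H^*(N)$ in $H^*(K)$ is generated by at most $r$ elements of degree $2$. It is zero in odd degrees, and in even degree $b\geq 2$ it has dimension at most $r^{b/2}\leq r^{b-1}$. This image contains the image of $H^*(G)$.
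\end{proof}

Finally we fix some notation for complex characters, for which our reference is \cite{isaacs}. If $L\leq G$, we write $\irr(G,L)$ for the set of irreducible constituents of the permutation character $(1_L)^G$. By Frobenius reciprocity, these are the characters of the irreducible modules on which $L$ fixes a nonzero vector. We denote by $b(G,L)$ the largest degree of a member of $\irr(G,L)$. If $G$ is a $p$-group, this is a power of $p$.

\section{Fixed vectors of random subgroups}\label{random}

We first measure how much a space of fixed vectors shrinks when one random generator is added. Part (i) of the next lemma is effective when the space is already small. Part (ii) uses that $G$ is a $p$-group, and it deals with the initial steps.

\begin{lemma}\label{step}
Let $G$ be a finite $p$-group, let $V$ be an irreducible $\mathbb CG$-module of dimension $D>1$, and let $L\leq G$. Choose $g\in G$ uniformly at random, and put $u=\dim C_V(L)$ and $u'=\dim C_V(\gen{L,g})$. Then
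\begin{itemize}
\item[(i)] $\E(u')\leq u^2/D$;
\item[(ii)] $\prob(u'>u/\sqrt p)\leq p^5/D$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $u\geq 1$. Fix an invariant inner product on $V$, and let $P$ be the orthogonal projection onto $U=C_V(L)$. If $Q$ is the orthogonal projection onto another subspace $W$, then
\begin{equation}\label{proj}
\dim(U\cap W)\leq \tr(PQ).
\end{equation}
Indeed $\tr(PQ)=\sum_j\|Qe_j\|^2$ for any orthonormal basis $(e_j)$ of $U$, and we may take one which contains a basis of $U\cap W$.

(i) We have $C_V(\gen{L,g})\subseteq U\cap gU$, so $u'\leq \tr(PgPg^{-1})$ by (\ref{proj}). By Schur's lemma the average of $gPg^{-1}$ is the scalar $u/D$. Hence $\E(u')\leq u^2/D$.

(ii) Put $\varphi(x)=\tr(Px)$ for $x\in G$. Then $|\varphi(x)|\leq u$, and the Schur orthogonality relations give
\[
\E\big(|\varphi(g)|^2\big)=\tr(PP^*)/D=u/D.
\]
Let $q=|G|$. The orthogonal projection onto $C_V(g)$ is $q^{-1}\sum_{j=1}^q g^j$. We apply (\ref{proj}) with $W=C_V(g)$, and we bound each of the $q/p$ terms with $p\mid j$ by $u$. This gives
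\[
u'\leq \frac up+X,\qquad\text{where}\quad X=\frac1q\sum_{1\leq j\leq q,\ p\nmid j}|\varphi(g^j)|.
\]
If $p\nmid j$, the $j$-th power map permutes $G$, so $g^j$ is uniformly distributed. By Minkowski's inequality, $\E(X^2)\leq u/D$. Now set $\theta=p^{-1/2}-p^{-1}$, and note that $\theta\geq p^{-1/2}/4$. By Markov's inequality,
\[
\prob(u'>u/\sqrt p)\leq \prob(X>\theta u)\leq \frac{1}{\theta^2uD}\leq \frac{16p}{D}\leq\frac{p^5}{D}.\qedhere
\]
\end{proof}

\begin{prop}\label{sample}
Let $G$ be a $p$-group with $|G|\leq p^n$, and let $s\geq 2$ be an integer. There exists $L\leq G$ such that
\[
d(L)\leq \lceil 8s+3n/s\rceil\qquad\text{and}\qquad b(G,L)\leq p^{s+4}.
\]
\end{prop}

\begin{proof}
Put $k=\lceil 8s+3n/s\rceil$, and choose $g_1,\dots,g_k\in G$ independently and uniformly at random. Fix an irreducible module $V$ of dimension $D\geq p^{s+5}$, and set $u_j=\dim C_V(\gen{g_1,\dots,g_j})$. Thus $D=u_0\geq u_1\geq\dots\geq u_k$. For $1\leq j\leq k$, we call step $j$ good if one of the following holds, and bad otherwise:
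\begin{enumerate}
\item $u_{j-1}>p^{-2s}D$ and $u_j\leq p^{-1/2}u_{j-1}$;
\item $u_{j-1}\leq p^{-2s}D$ and $u_j\leq p^{-s}u_{j-1}$.
\end{enumerate}

We claim that, given $g_1,\dots,g_{j-1}$, step $j$ is bad with probability at most $p^{-s}$. If $u_{j-1}>p^{-2s}D$, this is Lemma \ref{step}(ii). If $0<u_{j-1}\leq p^{-2s}D$, then by Lemma \ref{step}(i) and Markov's inequality the probability is at most $p^su_{j-1}/D\leq p^{-s}$. If $u_{j-1}=0$, the step is good. This proves the claim. It follows that any $m$ given steps are all bad with probability at most $p^{-sm}$.

Suppose $u_k\neq 0$. There are at most $4s$ good steps of type (1). Since $D\leq p^{n/2}$, there are at most $n/(2s)$ good steps of type (2). So at least $k-4s-n/(2s)$ steps are bad. Summing over the possible sets of bad steps, we get
\[
\prob(u_k\neq 0)\leq 2^k\,p^{-sk+4s^2+n/2}\leq p^{-sk/2+4s^2+n/2}\leq p^{-n},
\]
where we used $2^k\leq p^{sk/2}$ and $sk/2\geq 4s^2+3n/2$.

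There are fewer than $p^n$ choices for $V$, up to isomorphism. Hence for some $g_1,\dots,g_k$ the subgroup $L=\gen{g_1,\dots,g_k}$ fixes no nonzero vector in any irreducible module of dimension at least $p^{s+5}$.
\end{proof}

\section{Permutation characters with small constituents}\label{small}

Isaacs and Passman \cite{IP} proved that if the irreducible characters of a $p$-group have degree at most $p^e$, then the group has an abelian subgroup of index at most $p^{4e}$ (see also \cite[Chapter 12]{isaacs}). Applied to $G/L$, this describes the pairs with $b(G,L)\leq p^e$ when $L$ is normal. The subgroups of Proposition \ref{sample} need not be normal, so we require a version for arbitrary $L$. As in the classical case, we lower the largest degree by passing to a subgroup.

\begin{lemma}\label{lift}
Let $G$ be a finite group, let $A,L\leq G$, and let $\psi\in\irr(A,L\cap A)$. Then $\psi$ is a constituent of $\chi_A$ for some $\chi\in\irr(G,L)$. In particular $\psi(1)\leq b(G,L)$, and if equality holds then $\psi=\chi_A$.
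\end{lemma}

\begin{proof}
The $A$-orbit of the trivial coset in $G/L$ has permutation character $(1_{L\cap A})^A$. So $\psi$ is a constituent of the restriction of $(1_L)^G$ to $A$.
\end{proof}

\begin{lemma}\label{drop}
Let $G$ be a finite $p$-group and let $L\leq G$. If $b(G,L)=p^e$ with $e\geq 1$, then there exists $A\leq G$ with $|G:A|=p^{e+1}$ and $b(A,L\cap A)\leq p^{e-1}$.
\end{lemma}

\begin{proof}
Choose $\chi\in\irr(G,L)$ of degree $p^e$. Since $p$-groups are monomial, $\chi=\lambda^G$ for a linear character $\lambda$ of a subgroup $C$ of index $p^e$. The character $\chi_L$ contains $1_L$. So by Mackey's formula, after replacing $(C,\lambda)$ with a conjugate, we may assume that $\lambda$ is trivial on $L\cap C$.

As $C\neq G$, there exists $g\in N_G(C)\setminus C$. We have $\lambda^g\neq\lambda$, because $\lambda^G$ is irreducible. Hence $\mu=\lambda^g\lambda^{-1}$ is a nontrivial linear character of $C$. Let $A$ be a maximal subgroup of $C$ containing $\ker\mu$. Then $|G:A|=p^{e+1}$, and $b(A,L\cap A)\leq p^e$ by Lemma \ref{lift}.

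Assume by contradiction that some $\psi\in\irr(A,L\cap A)$ has degree $p^e$. By Lemma \ref{lift}, $\psi=\eta_A$ for some $\eta\in\irr(G,L)$. Put $\xi=\eta_C$. This character is irreducible, since its restriction to $A$ is irreducible, and it is $g$-invariant. It lies in $\irr(C,L\cap C)$, because a vector fixed by $L$ is fixed by $L\cap C$.

Since $\lambda$ is trivial on $L\cap C$, the character $\xi\lambda$ also lies in $\irr(C,L\cap C)$, and it has degree $p^e$. By Lemma \ref{lift} again, it is the restriction of a character of $G$, so it is $g$-invariant. Thus $\xi\lambda=(\xi\lambda)^g=\xi\lambda^g$, that is, $\xi=\xi\mu$. It follows that $\xi$ vanishes outside $\ker\mu$, and in particular on $C\setminus A$. But then
\[
[\psi,\psi]=[\xi_A,\xi_A]=|C:A|\,[\xi,\xi]=p,
\]
which contradicts the irreducibility of $\psi$.
\end{proof}

\begin{prop}\label{relative}
Let $G$ be a finite $p$-group, let $L\leq G$, and let $e\geq 0$ be an integer. If $b(G,L)\leq p^e$, then there exists $A\leq G$ with $|G:A|\leq p^{e(e+3)/2}$ and $A'\leq L$.
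\end{prop}

\begin{proof}
If $e=0$, all the constituents of $(1_L)^G$ are linear. Then $G'$ acts trivially on $G/L$, and we take $A=G$. For $e\geq 1$ we argue by induction, and we may assume $b(G,L)=p^e$. Let $A_1$ be the subgroup given by Lemma \ref{drop}. Applying the inductive hypothesis to $(A_1,L\cap A_1)$, we find $A\leq A_1$ with $A'\leq L$ and
\[
\log_p|G:A|\leq (e+1)+\frac{(e-1)(e+2)}2=\frac{e(e+3)}2.\qedhere
\]
\end{proof}

\section{Covering the derived subgroup}\label{cover}

The last two sections give a subgroup $L$ with few generators which contains $A'$, for some $A$ of small index. However $L$ need not lie in $A$, and we have no control on $d(L\cap A)$. To get round this, we first pass to a subgroup whose derived subgroup shrinks slowly on further descent. The extremal choice is in the spirit of the measuring argument of Chermak and Delgado \cite{CD}.

\begin{thm}\label{structure}
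Let $G$ be a $p$-group with $|G|\leq p^n$, where $n\geq 1$. There exist subgroups $H\leq B\leq G$ such that
\[
|G:B|\leq p^{n^{3/4}},\qquad B'\leq H,\qquad d(H)\leq 63\,n^{3/4}.
\]
\end{thm}

\begin{proof}
Put $\kappa=n^{1/4}$, and choose $B\leq G$ so as to minimise
\[
\log_p|B'|+\kappa\log_p|G:B|.
\]
Comparing $B$ with $G$ we find $\log_p|G:B|\leq n/\kappa=n^{3/4}$. Comparing $B$ with its subgroups we find
\begin{equation}\label{stable}
\log_p|B':A'|\leq\kappa\log_p|B:A|\qquad\text{for every }A\leq B.
\end{equation}

Let $s=\lceil\kappa\rceil+1$, so that $s\geq 2$ and $\kappa\leq s\leq\kappa+2$. By Proposition \ref{sample}, applied to $B$, there exists $L\leq B$ with $b(B,L)\leq p^{s+4}$ and
\[
d(L)\leq 8s+3n/s+1\leq 24\kappa+3\kappa^3+1\leq 28\kappa^3.
\]
By Proposition \ref{relative} there exists $A\leq B$ with $A'\leq L$ and
\[
\log_p|B:A|\leq (s+4)(s+7)/2\leq 35\kappa^2.
\]
Set $H=LB'$. Since $A'\leq L\cap B'$, we have $|H:L|\leq|B':A'|$, and by (\ref{stable}) this is at most $p^{35\kappa^3}$. Therefore $d(H)\leq d(L)+\log_p|H:L|\leq 63\kappa^3$.
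\end{proof}

The passage to $B$ cannot be avoided. Let $G=V\rtimes\gen x$, where $V=\F_p^{2m}$ and $x$ has order $p$ and acts with $m$ Jordan blocks of size $2$. Then $|G|=p^{2m+1}$ and $|G'|=p^m$. If $H$ has $k$ generators, then $H\cap V$ lies in an $\gen x$-submodule with $k$ generators, which has order at most $p^{2k}$. So $G'\leq H$ forces $k\geq m/2$.

Moreover, the exponent $3/4$ cannot be replaced by a number smaller than $1/2$. Let $p$ be odd, and let $G$ be the relatively free group of class $2$ and exponent $p$ on $m$ generators, so that $n=\binom{m+1}2$. If $|G:B|=p^a$ with $a\leq m$, then $\log_p|B'|\geq\binom{m-a}2$. A subgroup with $k$ generators has order at most $p^{k(k+1)/2}$. Hence $B'\leq H$ forces $a+d(H)\geq m-1$.

\begin{question}
Does Theorem \ref{structure} hold with both occurrences of $n^{3/4}$ replaced by $O(n^{1/2})$?
\end{question}

\section{Estimating $h^i(G)$}\label{estim}

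We start with an estimate which is useful when the order of $G$ is not too large in terms of the rank.

\begin{prop}\label{bounded}
Let $i\geq 1$ and $1\leq r\leq n$ be integers, and let $G$ be a $p$-group of rank at most $r$ with $|G|\leq p^n$. Then
\[
h^i(G)\leq\binom{r+i-1}{i}+65\,i\,n^{3/4}(2n)^{i-1}.
\]
\end{prop}

\begin{proof}
Let $H\leq B$ be as in Theorem \ref{structure}, and put $a=\lfloor n^{3/4}\rfloor$. The subgroup $H$ is normal in $B$, and $B/H$ is abelian with at most $r$ generators. So Lemma \ref{basic} gives
\[
P_G\preceq(1-t)^{-a}P_B\preceq(1-t)^{-(r+a)}P_H.
\]
Comparing the coefficients of $t^i$ and using $r+a\leq 2n$, we obtain
\[
h^i(G)\leq\binom{r+a+i-1}{i}+\sum_{j=1}^i h^j(H)(2n)^{i-j}.
\]
Among the monomials of degree $i$ in $r+a$ variables, at most $a(r+a)^{i-1}$ involve one of the last $a$ variables. Hence the first term is at most $\binom{r+i-1}{i}+n^{3/4}(2n)^{i-1}$. By Lemma \ref{few}, $h^j(H)\leq 64\,n^{3/4}(2n)^{j-1}$ for every $j\geq 1$. So the sum is at most $64\,i\,n^{3/4}(2n)^{i-1}$.
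\end{proof}

The next proposition removes the restriction on the order. It says that almost all the cohomology in degree $i$ is inflated from a small quotient.

\begin{prop}\label{reduce}
Let $i,r\geq 1$, and put $n=ir(\lceil\log r\rceil+4)$. Every finite $p$-group $G$ of rank at most $r$ has a quotient $\overline G$ with $|\overline G|\leq p^n$ and
\[
h^i(G)\leq h^i(\overline G)+i\,n^{i-1}.
\]
\end{prop}

\begin{proof}
Put $K_0=G$. For $0\leq a<i$, let $K_{a+1}$ be the subgroup obtained by applying Corollary \ref{restr} to $K_a$. Each $K_a$ is characteristic in $G$, of index at most $p^n$. We take $\overline G=G/K_i$.

For a normal subgroup $K$ of $G$, let $E(K)$ be the Lyndon--Hochschild--Serre spectral sequence, with $E_2^{a,b}(K)=H^a(G/K,H^b(K))$ (see \cite[Chapter 7]{evens}). It defines a filtration
\[
H^i(G)=F^0(K)\supseteq F^1(K)\supseteq\dots\supseteq F^i(K),
\]
where $F^a(K)/F^{a+1}(K)\cong E_\infty^{a,i-a}(K)$ and $F^i(K)$ is the image of the inflation map from $H^i(G/K)$.

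Fix $a$ with $0\leq a<i$, and put $b=i-a\geq 1$. The identity map of $G$ carries $K_{a+1}$ into $K_a$, so it induces a morphism of spectral sequences $E(K_a)\to E(K_{a+1})$. In particular $F^a(K_a)\subseteq F^a(K_{a+1})$, and the map on $E_\infty^{a,b}$ is induced by this inclusion. Let $I$ be the image of the restriction map $H^b(K_a)\to H^b(K_{a+1})$. It is a $G/K_a$-module, of dimension at most $r^{b-1}$. The map on $E_2^{a,b}$ factors as
\[
H^a(G/K_a,H^b(K_a))\to H^a(G/K_a,I)\to H^a(G/K_{a+1},H^b(K_{a+1})).
\]
By Lemma \ref{basic}(i) and (iii), the middle term has dimension at most $n^ar^{b-1}\leq n^{i-1}$.

The map on $E_\infty^{a,b}$ is obtained from the map on $E_2^{a,b}$ by passing to subquotients, so its image has dimension at most $n^{i-1}$ as well. This image is the image of $F^a(K_a)$ in $F^a(K_{a+1})/F^{a+1}(K_{a+1})$. Therefore
\[
\dim F^a(K_a)\leq\dim F^{a+1}(K_{a+1})+n^{i-1}.
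\]
Adding these inequalities for $0\leq a<i$, we get
\[
h^i(G)\leq\dim F^i(K_i)+i\,n^{i-1}\leq h^i(\overline G)+i\,n^{i-1}.\qedhere
\]
\end{proof}

We can now prove (\ref{new}), with explicit constants.

\begin{thm}\label{main}
Let $i,r\geq 1$, and put $n=ir(\lceil\log r\rceil+4)$. If $G$ is a finite $p$-group or a pro-$p$ group of rank at most $r$, then
\[
h^i(G)\leq\binom{r+i-1}{i}+33\,i\,2^i\,n^{i-1/4}.
\]
Consequently, for fixed $i$, the largest value of $h^i(G)$ among these groups is $(1+o(1))r^i/i!$ as $r\to\infty$, uniformly in $p$.
\end{thm}

\begin{proof}
If $G$ is finite, take $\overline G$ as in Proposition \ref{reduce} and apply Proposition \ref{bounded} to it. If $G$ is a pro-$p$ group, then $H^i(G)$ is the direct limit of the spaces $H^i(G/U)$, where $U$ runs over the open normal subgroups. Each $G/U$ has rank at most $r$, and a bound on dimensions passes to a direct limit. For the last assertion, note that $n^{i-1/4}=o(r^i)$ and that the elementary abelian group of rank $r$ has $h^i=\binom{r+i-1}{i}$.
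\end{proof}

\section{Relations and Schur multipliers}\label{rel}

Let $f_i(r)$ be the largest value of $h^i(P)$, where $P$ runs over the finite $p$-groups of rank at most $r$ and $p$ runs over all primes. By Theorem \ref{main}, for fixed $i$ and for $r\geq 2$,
\[
f_i(r)=\frac{r^i}{i!}+O_i\big((r\log r)^{i-1/4}\big).
\]

\begin{cor}\label{modules}
Let $G$ be a finite group whose Sylow $p$-subgroups have rank at most $r$, and let $M$ be a finite dimensional $G$-module over a field of characteristic $p$. Then $\dim H^i(G,M)\leq f_i(r)\dim M$.
\end{cor}

\begin{proof}
Restriction to a Sylow $p$-subgroup is injective, so Lemma \ref{basic}(i) applies.
\end{proof}

For a finite group $G$, let $\hat r(G)$ be the smallest number of relations in a profinite presentation of $G$. Lubotzky \cite{lub} (see also \cite[(1.1)]{GKKL}) proved that
\begin{equation}\label{formula}
\hat r(G)=\sup_p\sup_M\left(\left\lceil\frac{\dim H^2(G,M)-\dim H^1(G,M)}{\dim M}\right\rceil+d(G)-\xi_M\right).
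\end{equation}
Here $M$ runs over the irreducible $\F_pG$-modules, and $\xi_M$ is $0$ if $M$ is trivial and $1$ otherwise.

\begin{thm}\label{relations}
For $r\geq 2$, each of the following is at most $r^2/2+O((r\log r)^{7/4})$, with an absolute implied constant:
\begin{enumerate}
\item the smallest number of relations in a pro-$p$ presentation of a pro-$p$ group of rank at most $r$;
\item the smallest number of relations in a profinite presentation of a finite group of rank at most $r$;
\item the rank of the Schur multiplier of a finite group whose Sylow subgroups have rank at most $r$.
\end{enumerate}
In each case the constant $1/2$ is best possible.
\end{thm}

\begin{proof}
(1) is Theorem \ref{main} with $i=2$. For (2), formula (\ref{formula}) and Corollary \ref{modules} give $\hat r(G)\leq f_2(r)+r$. For (3), the universal coefficient theorem shows that $\operatorname{Hom}(H_2(G,\mathbb Z),\F_p)$ is a quotient of $H^2(G,\F_p)$, and the latter has dimension at most $f_2(r)$ for every $p$. For an elementary abelian group of rank $r$, the three numbers are $\binom{r+1}2$, $\binom{r+1}2$ and $\binom r2$.
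\end{proof}

Theorem \ref{structure} also gives ordinary presentations, with an error term which depends on the order.

\begin{prop}\label{ordinary}
Let $1\leq r\leq n$ be integers. A $p$-group $G$ of rank at most $r$ with $|G|\leq p^n$ has an ordinary presentation with at most $\binom{r+1}2+254\,n^{7/4}$ relations.
\end{prop}

\begin{proof}
Let $H\leq B$ be as in Theorem \ref{structure}, and put $d=d(H)$ and $a=\lfloor n^{3/4}\rfloor$.

We first recall why $H$ has a presentation with $d(n+1)$ relations (compare \cite{MannE}). Write $H=F/R$ with $F$ free on $x_1,\dots,x_d$. Take normal subgroups $F=R_0>\dots>R_l=R$ of $F$, with $l\leq n$, such that $R_j/R_{j+1}$ has order $p$ and is central in $F/R_{j+1}$. Suppose that $R_j$ is the normal closure of $m$ elements. One of them, say $z$, lies outside $R_{j+1}$. After multiplying the others by powers of $z$, we may assume that they lie in $R_{j+1}$. These $m-1$ elements, together with $z^p$ and $[z,x_1],\dots,[z,x_d]$, have a normal closure which lies in $R_{j+1}$ and has index at most $p$ in $R_j$. So $R_{j+1}$ is the normal closure of $m+d$ elements, and the claim follows by induction.

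Next, there is a subnormal chain $H=H_0\leq\dots\leq H_q=G$ with cyclic factors and $q\leq r+a$. From a presentation of $H_j$ on $d+j$ generators we obtain one of $H_{j+1}$ by adding one generator $y$ and $d+j+1$ relations. These express the $|H_{j+1}:H_j|$-th power of $y$, and the conjugates under $y$ of the old generators, as words in the old generators. The total number of relations is at most
\[
d(n+1+q)+\binom{q+1}2\leq 4dn+\binom{r+1}2+a(r+a)\leq\binom{r+1}2+254\,n^{7/4}.\qedhere
\]
\end{proof}

\begin{cor}
A finite $p$-group of rank at most $r$ and exponent at most $p^{r^{1/8}}$ has an ordinary presentation with at most $r^2/2+O(r^{63/32})$ relations.
\end{cor}

\begin{proof}
The subgroup $N$ of Proposition \ref{symonds} is powerful, so it is a product of $d(N)$ cyclic subgroups \cite[Chapter 2]{DDMS}. Hence $\log_p|G|\leq r^{9/8}+r(\lceil\log r\rceil+3)$, and we can apply Proposition \ref{ordinary} with $n=O(r^{9/8})$.
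\end{proof}

Our argument does not remove the hypothesis on the exponent, because the reduction in Proposition \ref{reduce} is purely cohomological.

\begin{question}
Does every finite $p$-group of rank $r$ have an ordinary presentation with $(1/2+o(1))r^2$ relations?
\end{question}

\section{An example: powers of an extraspecial group}\label{example}

In view of Theorem \ref{main}, one might hope that the elementary abelian groups are exactly extremal. This already fails in degree $2$.

\begin{prop}
Let $p$ be odd, let $X$ be the extraspecial group of order $p^3$ and exponent $p$, and let $G=X^m$. Then $G$ has rank $r=2m$, and $h^2(G)=\binom{r+1}2+r/2$.
\end{prop}

\begin{proof}
The group $X$ has rank $2$, and the rank is subadditive on extensions. Since $d(G)=2m$, the rank of $G$ is $2m$. Both the abelianisation and the Schur multiplier of $X$ are isomorphic to $C_p\times C_p$ (see \cite[Section 3.3]{karp}). So $h^1(X)=2$ and $h^2(X)=4$. By the K\"unneth formula,
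\[
h^2(G)=4m+4\binom m2=2m^2+2m=\binom{r+1}2+\frac r2.\qedhere
\]
\end{proof}

Thus $f_2(r)-\binom{r+1}2$ is at least $r/2$ for even $r$, and it is $O((r\log r)^{7/4})$ by Theorem \ref{main}. We do not know its true order of magnitude.

\begin{question}
Is it true that $f_2(r)=r^2/2+O(r)$?
\end{question}

\end{document}
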